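\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\date{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\centerline{\large\bf Arbitrary global dynamics of nonlinear}
\centerline{\large\bf Fokker--Planck--Kolmogorov equations on the real line}

\vskip .2in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.}
When the interaction is weak, all solutions of a nonlinear Fokker--Planck--Kolmogorov equation converge in weighted variation to one stationary measure. We describe what can happen without this restriction for the one-dimensional equation with drift $-x+\varepsilon K*\mu$. Given a dissipative vector field in any finite dimension, we construct a trigonometric polynomial $K$ such that every probability solution with finite first moment converges exponentially, in weighted variation, to an embedded trajectory of an arbitrarily small perturbation of this field. The dependence on the coupling constant $\varepsilon$ can be prescribed as well. The conclusion is stable under small perturbations of $K$, and $K$ can be taken arbitrarily close to an odd kernel, for which the equation is a gradient flow. Conversely, for every bounded kernel the long-time dynamics is finite-dimensional.

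\section{Introduction}

The subject of this paper is the long-time behaviour of probability solutions to the Cauchy problem
\begin{equation}\label{eq}
\partial_t\mu_t=\partial_x^2\mu_t-\partial_x\bigl((-x+\varepsilon K*\mu_t)\mu_t\bigr),\qquad \mu_0=\nu,
\end{equation}
on the real line. Here $K$ is a bounded Borel function and $\varepsilon\ge0$. As usual (see \cite{BKRS}), the equation means that
$$
\int\phi\,d\mu_t-\int\phi\,d\nu=\int_0^t\!\!\int\bigl[\phi''+(-x+\varepsilon K*\mu_s)\phi'\bigr]\,d\mu_s\,ds,
\qquad \phi\in C_0^\infty(\R).
$$
It governs the law of a particle in a quadratic well which interacts with many identical particles through the pair force $\varepsilon K$.

For a class of equations containing (\ref{eq}), Bogachev, R\"ockner and Shaposhnikov \cite{BRS} proved that, if $\varepsilon$ is small, there is a stationary measure $\mu$ such that
$$
\|(1+|x|)(\mu_t-\mu)\|_{TV}\le\alpha_1e^{-\alpha_2t}
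$$
for all $\nu$ with enough moments. They also showed that for stronger interactions convergence may depend on $\nu$ or fail, and detected this by means of invariant and subinvariant functions. What replaces the stationary measure when the nonlinearity is not small?

Our main result (Theorem~\ref{main}) says that any finite-dimensional dissipative dynamical system can replace it, up to an arbitrarily small perturbation. Let $X$ be a smooth vector field on a ball $B\subset\R^n$ pointing inward on the boundary. We find a trigonometric polynomial $K$, a field $\widetilde X$ as close to $X$ in $C^r$ as desired, with flow $\varphi_t$, and an embedding $\iota$ of $B$ into the set of probability measures with the following properties. The curves $\iota(\varphi_{ct}\xi)$ solve (\ref{eq}) with $\varepsilon=1$, and for \emph{every} $\nu$ with finite first moment there are $t_0$ and $\xi$ such that
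$$
\bigl\|(1+|x|)\bigl(\mu_{t_0+t}-\iota(\varphi_{ct}\xi)\bigr)\bigr\|_{TV}\le\alpha_1e^{-\alpha_2t},
$$
where $c,\alpha_2>0$ do not depend on $\nu$. Thus $\widetilde X$ describes the whole long-time behaviour of the equation. A prescribed one-parameter family of fields is realized in the same way by varying only $\varepsilon$. In the opposite direction, Proposition~\ref{fin} shows that for any bounded $K$ all solutions approach a compact set of finite dimension.

The following example explains where the difficulty lies.

\begin{example}\rm
In $\R^d$ take the drift $-x+\int H\,d\mu$ with a vector field $H$. The shifts of the standard Gaussian measure $\gamma$ form an invariant family, and the mean solves $\dot m=-m+(H*\gamma)(m)$. So complicated behaviour is easy to produce if the dimension is large and the interaction is not a convolution: it is carried by the centre of mass. For $d=1$ this gives only a scalar equation. In (\ref{eq}) the dimension, the diffusion and the confinement are fixed, and the only freedom is one function of one variable. A flow in $\R^n$ has to be encoded in the shape of the density, and all other regimes have to be excluded.
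\end{example}

Some consequences are collected in Corollary~\ref{cor}. For an open set of kernels the stationary measure is unique and locally exponentially stable, and yet an open set of initial measures is attracted by a hyperbolic strange attractor. As $\varepsilon$ grows, global convergence can be lost and regained any number of times while the stationary measure remains unique. One equation can have infinitely many attracting periodic solutions. All this happens for kernels whose even part is arbitrarily small, although for odd kernels the free energy decreases along solutions.

Earlier convergence theorems rest on one of the following assumptions:

1) weak interaction (see \cite{But}, \cite{BRS}, \cite{EGZ});

2) closeness of $\nu$ to a stable stationary measure (see \cite{Cor}, \cite{HWX}, \cite{MR});

3) gradient structure (see \cite{CJS} and the references there).

\noindent
The rigorous examples of persistent oscillations that we know are periodic. They go back to Scheutzow \cite{Sch}; see Lu\c con and Poquet \cite{LP} for stable periodic solutions, and Mourrat and Pillaud-Vivien \cite{MP} for oscillations of the mean-field descent-ascent flow. Long chaotic transients were observed numerically for identical phase oscillators in \cite{CP}. We know of no published proof of a strange attractor for an equation of the form (\ref{eq}).

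The method of realizing vector fields on invariant manifolds was developed for scalar parabolic equations by Pol\'a\v cik and others (see \cite{Pol}, \cite{DP}), and for reaction-diffusion systems by Vakulenko \cite{Vak}. There one chooses coefficients that are functions of several variables. From this work we borrow the plan of creating many neutral modes and unfolding them. The use of fast hidden units in Section~2 comes from the theory of recurrent neural networks (see \cite{FN}, \cite{Vak}, and \cite{HI} for cubic units). The new ingredients are:
\begin{itemize}
\item a convolution kernel with any number of neutral modes, whose couplings and forcing can be tuned independently;
\item a way to overcome the symmetry of these couplings;
\item an entropy argument that leads every solution to the invariant manifold.
\end{itemize}

Throughout, $\gamma$ is the standard Gaussian measure on $\R$, $g(t)=e^{-t^2/2}$, and
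$$
\|\sigma\|=\int(1+|x|)\,d|\sigma|
$$
for a signed measure $\sigma$. Let $\mathcal P_1$ be the set of probability measures with $\|\nu\|<\infty$, and let $\mathfrak X$ be the Banach space of measures with $\|\sigma\|<\infty$ and $\sigma(\R)=0$. By Mehler's formula, the Ornstein--Uhlenbeck semigroup $T_t^*$ on measures satisfies
\begin{equation}\label{OU}
\|T_t^*\sigma\|\le Ce^{-t}\|\sigma\|\quad(\sigma\in\mathfrak X),\qquad
\|T_t^*\partial_x\sigma\|\le C(1+t^{-1/2})e^{-t}\|\sigma\|\quad(\text{any }\sigma).
\end{equation}
The equation with a drift $-x+F_t$, where $F$ is bounded, is equivalent to
$$
\mu_t=T_t^*\nu-\int_0^tT_{t-s}^*\partial_x(F_s\mu_s)\,ds .
$$
Hence, by the usual contraction argument, (\ref{eq}) generates a locally Lipschitz semiflow on $\mathcal P_1$, and $\mu_t$ has a density for $t>0$.

Section~2 is concerned with ordinary differential equations: we show that a special class of cubic systems reproduces all dissipative dynamics. In Section~3 we state and prove the main results, using a kernel whose construction is postponed to Section~4.

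\section{Invariant manifolds and cubic systems}

A \emph{family} is a vector field depending on a parameter $\lambda\in[0,1]$. Its $C^r$-norm is taken jointly in the space variable and $\lambda$. Balls are closed and centred at the origin, and $B_R$ has radius $R$. A family $X$ on a ball $B$ is \emph{inward} if $\langle X_\lambda(\xi),\xi\rangle<0$ on $\partial B$. A family on $\R^m$ is \emph{dissipative} if it is inward on all large balls.

Let $S_t$ be semiflows, depending on $\lambda$, on a subset $Z$ of a normed space. We say that they \emph{reduce} to an inward $C^r$-family on $B$, with flow $\varphi_t$, if there are $c,c',C>0$ and, for every $\lambda$, a $C^r$-embedding $\iota\colon B\to Z$ (into the interior, if $Z$ is a ball) such that for all $t\ge0$:

(R1) $S_t\iota(\xi)=\iota(\varphi_{ct}\xi)$ for all $\xi\in B$;

(R2) for every $p\in Z$ there are $t_0\ge0$, $\xi\in B$ and $C_p$ with
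$$\|S_{t_0+t}p-\iota(\varphi_{ct}\xi)\|\le C_pe^{-c't};$$

(R3) if $\xi$ is an interior point of $B$ and $p\in Z$ is close enough to $\iota(\xi)$, there is $\xi'\in B$ with
$$\|S_tp-\iota(\varphi_{ct}\xi')\|\le Ce^{-c't}\|p-\iota(\xi)\|.$$

\noindent
This relation is clearly transitive.

A class $\mathcal C$ of dissipative families \emph{generates} an inward family $X$ on $B$ if for all $r$ and $\delta>0$ there are $Y\in\mathcal C$ and $k$ with the following property. For every large $R$, the flows of all families sufficiently close to $Y$ in $C^k(B_R\times[0,1])$ reduce, on $B_R$, to families that are $\delta$-close to $X$ in $C^r$. If $\mathcal C'$ generates each member of $\mathcal C$ on all large balls and $\mathcal C$ generates $X$, then $\mathcal C'$ generates $X$.

The next two lemmas are versions of classical results (see \cite{HPS}, \cite{Fen}). We give proofs because we need uniform constants and global attraction.

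\begin{lemma}\label{graph}
For all $k\ge1$ and $C_0\ge1$ there is $\delta_0>0$ with the following property. Let $D$ be the closed unit ball of a Banach space. Let $\Theta=(\Theta_1,\Theta_2)$ map $\R^m\times D$ into itself, have derivatives of orders $1,\dots,k+1$ bounded by $C_0$, and satisfy
$$
\|D(\Theta_1(x,y)-x)\|\le\delta_0,\qquad\|\partial_y\Theta_2\|\le1/2 .
$$
Then the points admitting an infinite backward orbit form the graph of a map $\psi\colon\R^m\to D$, whose $C^k$-norm is bounded in terms of $k$ and $C_0$. For every $p=(x,y)$ there is $p'$ on the graph with
$$
\|\Theta^lp-\Theta^lp'\|\le C(2/3)^l\|y-\psi(x)\|,\qquad l\ge0 .
$$
Moreover, if $\widetilde\Theta$ is another such map, then
\begin{equation}\label{cont}
\sup\|\psi\|\le2\sup\|\Theta_2(\cdot,0)\|,\qquad\sup\|\psi-\widetilde\psi\|\le C\sup\|\Theta-\widetilde\Theta\| .
\end{equation}
\end{lemma}

\begin{proof}
Put $\ell=4C_0$. If $\psi$ is $\ell$-Lipschitz, then $\vartheta(x)=\Theta_1(x,\psi(x))$ differs from the identity by a map with Lipschitz constant $O(\ell\delta_0)$. So $\Theta$ takes the graph of $\psi$ onto the graph of $\Gamma\psi=\Theta_2(\cdot,\psi)\circ\vartheta^{-1}$. For small $\delta_0$ the map $\Gamma\psi$ is again $\ell$-Lipschitz, and the vertical distance from $\Theta(x,y)$ to its graph is at most $(1/2+\ell\delta_0)\|y-\psi(x)\|\le\frac23\|y-\psi(x)\|$. Hence $\Gamma$ is a contraction in the uniform norm. Its fixed point $\psi$ has the stated description and satisfies (\ref{cont}).

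Differentiating $(\Gamma\psi)\circ\vartheta=\Theta_2(\cdot,\psi)$ shows that, for $j\le k+1$, $\sup\|D^j\Gamma\psi\|$ does not exceed $\frac34\sup\|D^j\psi\|$ plus terms involving only lower derivatives. So the iterates $\Gamma^l0$ are bounded in $C^{k+1}$, and by interpolation they converge in $C^k$.

Finally, let $\Theta^lp=(x_l,y_l)$ and $d=\|y-\psi(x)\|$. Then $|x_{l+1}-\vartheta(x_l)|\le\delta_0(2/3)^ld$, while $\vartheta^{-1}$ is $1.1$-Lipschitz. Thus $\vartheta^{-l}(x_l)$ converges to some $x'$, and $p'=(x',\psi(x'))$ is the required point.
\end{proof}

Suppose that $\Theta$ is the time-$t_1$ map of a semiflow which keeps the graph inside $\R^m\times D$ for $t\le t_1$. Then the graph is invariant under the semiflow, because the image of a backward orbit is a backward orbit.

\begin{lemma}\label{fast}
Let $Y^\Lambda$, where $\Lambda$ is large, be dissipative families which in suitable affine coordinates take the form
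$$
\dot x=F^\Lambda(x,y,\lambda),\qquad\dot y=\Lambda G^\Lambda(x,y,\lambda),
$$
with $F^\Lambda\to F$ and $G^\Lambda\to G$ in $C^\infty_{loc}$ as $\Lambda\to\infty$. Assume that

{\rm(a)} $\langle\partial_yG\,v,v\rangle\le-|v|^2/2$ everywhere, for some fixed inner product;

{\rm(b)} all bounded complete orbits lie in a set $\Omega=\{|x|<R_1,|y|<R_1\}$ independent of $\Lambda$ and $\lambda$.

Let $y_0(x,\lambda)$ be the zero of $G(x,\cdot,\lambda)$ and $X_\lambda(x)=F(x,y_0(x,\lambda),\lambda)$. If $\langle X_\lambda(x),x\rangle<0$ outside the interior of a ball $B$, then the class $\{Y^\Lambda\}$ generates $X$ on $B$.
\end{lemma}

\begin{proof}
We may assume that $B\subset\{|x|<R_1\}$. For given $\Lambda$ and large $R$, the ball $B_R$ is positively invariant, and by (b) it is mapped into $\Omega$ at some time $t_*$. The same holds for any small perturbation $\widetilde Y$ of $Y^\Lambda$. So all orbits of $\widetilde Y$ in $B_R$ stay in $\Omega$ for $t\ge t_*$.

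We treat $\lambda$ as one more component of $x$, with zero velocity, extending perturbations to $\lambda\in\R$ with comparable norms. In the time $\Lambda t$ the field $\widetilde Y$ is as close as we wish to $(0,G)$ in $C^{r+2}$ on any fixed compact set. Let $\chi$ be a map, bounded together with its derivatives, which equals the identity for $|x|\le R_1+2$. We interpolate between $\widetilde Y$ for $|x|\le R_1+1$ and $(0,G(\chi(x),y))$ for $|x|\ge R_1+2$.

Use the coordinates $x$ and $(y-y_0(\chi(x)))/R_2$, with $R_2$ so large that $\R^m\times D$ contains $\Omega$. By (a), this set is positively invariant. The time-$2$ map is a $C^{r+2}$-small perturbation of a map $(x,\Theta_2(x,y))$ with $\Theta_2(x,0)=0$ and $\|\partial_y\Theta_2\|\le1/e$. Lemma~\ref{graph} and interpolation give an invariant graph that is $C^r$-close to $y_0$. For $|x|\le R_1+1$ the field $\widetilde X$ on it is $C^r$-close to $X$. In particular, $\langle\widetilde X,x\rangle<0$ in this region outside the interior of $B$.

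This gives (R1) and (R3). After time $t_*$ every orbit is followed exponentially by an orbit on the graph. The latter eventually stays in $|x|<R_1+1$ and therefore enters $B$. This gives (R2).
\end{proof}

For $z\in\C^N$ we write $|z|^2z$ for the vector with components $|z_j|^2z_j$, and similarly $x^3$ for $x\in\R^n$. The dot denotes the bilinear product.

\begin{proposition}\label{cubic}
Every smooth inward family is generated by the class of families
\begin{equation}\label{Y}
Y_\lambda(z)=f+Lz+\lambda z-\tfrac12|z|^2z,\qquad z\in\C^N,
\end{equation}
where $N\ge1$, $f\in\C^N$, and $L$ is a complex symmetric matrix, $L=L^T$.
\end{proposition}

\begin{proof}
Rescaling $z$, we may drop the factor $\frac12$. We apply Lemma~\ref{fast} three times.

\emph{Step 1. The dissipative families $Z(x)+\lambda x$ generate every inward family $X$ on $B$.}
Extend $X$ smoothly to $\R^n\times\R$ so that $X_\lambda(x)=-x^3$ for large $|x|$, and $\langle X_\lambda(x),x\rangle<0$ outside the interior of $B$ for $\lambda\in[0,1]$. Let $\chi$ be a smooth bounded function with $\chi(y)=y$ on $[0,1]$. On $\R^{n+1}$ consider
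$$
\dot x=X_{\chi(y)}(x)+(\lambda-\chi(y))x,\qquad\dot x_0=-y+\lambda x_0,\qquad\text{where } y=\Lambda(x_0-1).
$$
This family has the required form, and $\dot y=\Lambda(-y+\lambda+\lambda y/\Lambda)$. Conditions (a) and (b) are evident, and the limiting family is $X$.

\emph{Step 2. The families}
\begin{equation}\label{Y2}
f+Lz+L'\bar z+\lambda z-|z|^2z,\qquad L=L^T,\quad L'\text{ arbitrary},
\end{equation}
\emph{generate each dissipative family $Z(x)+\lambda x$ on every large ball $B_R\subset\R^n$.}
Changing $Z$ outside $B_R$, we may assume that $Z+x^3\in C_0^\infty$ and $\langle Z+\lambda x,x\rangle<0$ for $|x|\ge R$.

Let $\tau$ be the inverse function of $t+t^3$, and put $\tau_2(t)=\tau(t+1)-2\tau(t)+\tau(t-1)$. The function $\tau_2$ is not identically zero, and it is $O((1+|t|)^{-5/3})$ together with its derivatives. Hence $e^{i\omega t}={\rm const}\int\tau_2(t-s)e^{i\omega s}ds$ for some $\omega\ne0$. By Fourier inversion,
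$$
Z(x)+x^3=\iint\tau_2(p\cdot x-s)\,b(p,s)\,dp\,ds,
$$
where $b$ is smooth and rapidly decreasing in $p$, uniformly in $s$. The truncated Riemann sums have the form $\sum_ja_j\tau(p_j\cdot x+t_j)$ with $a_j,p_j\in\R^n$ and $t_j\in\R$. They converge in $C^\infty_{loc}$, and they are bounded on $\R^n$ by a common constant. Therefore
\begin{equation}\label{net}
\lambda x-x^3+\sum_ja_j\tau(p_j\cdot x+t_j)
\end{equation}
can be made as close as we wish to $Z+\lambda x$ on $B_R$, and inward on all balls of radius at least $R$.

To generate (\ref{net}), take $\xi\in\C^n$, $y_j\in\C$ and
\begin{align*}
\dot\xi&=\lambda\xi-|\xi|^2\xi+\sum_ja_j\bar y_j-\tfrac\Lambda2(\xi-\bar\xi),\\
\dot y_j&=\lambda y_j+\Lambda\bigl(-y_j-|y_j|^2y_j+p_j\cdot\bar\xi+t_j\bigr).
\end{align*}
In the variables $z=(\xi,\Lambda^{1/2}y)$ this is a family (\ref{Y2}) with diagonal $L$. The slow variable is $x=\Re\xi$, the fast ones are $\Im\xi$ and $y$, and the limiting family is (\ref{net}). The map $y\mapsto|y|^2y$ is monotone, so (a) holds if $\Im\xi$ is given a large weight in the inner product. On a bounded complete orbit the numbers $m_1=\sup|\xi|$ and $m_2=\sup|y|$ satisfy $m_1^3\le C(m_1+m_2)$ and $m_2^3\le C(1+m_1)$. This proves (b).

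\emph{Step 3. The families with $L'=0$ generate each family {\rm(\ref{Y2})} on all large balls.}
Diagonalizing the Hermitian and anti-Hermitian parts of $L'$, we write
$$
L'=-\tfrac18\sum_jU_j^2b_jb_j^*,\qquad b_j\in\C^N,\quad U_j\in\C,\quad|U_j|=1 .
$$
Splitting each term in halves, we arrange that the terms come in pairs $(b,U)$, $(b,-U)$. Then $\sum_jU_jb_j=0$. Put $L_1=L-\frac38\sum_jb_jb_j^T$ and consider
\begin{align*}
\dot z&=f+L_1z+\lambda z-|z|^2z+\Lambda^{1/2}\sum_jb_ju_j,\\
\dot u_j&=2\Lambda^{3/2}U_j-\Lambda u_j+\lambda u_j-|u_j|^2u_j+\Lambda^{1/2}b_j\cdot z .
\end{align*}
Its linear part is complex symmetric. Substitute $u_j=\Lambda^{1/2}U_j+\Lambda^{-1/2}y_j$ and write $n(u)=|u|^2u$. The last term in the first equation becomes $\sum_jb_jy_j$, and
$$
\Lambda^{-1}\dot y_j=-(1-\lambda/\Lambda)y_j-\Lambda\bigl[n(U_j+y_j/\Lambda)-n(U_j)\bigr]+l_j,\qquad l_j=b_j\cdot z+\lambda U_j .
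$$
The right-hand side tends to $-3y_j-U_j^2\bar y_j+l_j$. This limit satisfies (a) and vanishes at $y_j=(3l_j-U_j^2\bar l_j)/8$. Hence the limiting family is (\ref{Y2}). By the monotonicity of $n$, on a bounded complete orbit $\sup|y|\le C(1+\sup|z|)$, while $\sup|z|^3\le C(1+\sup|z|+\sup|y|)$. This proves (b).
\end{proof}

\section{Convergence to prescribed dynamics}

By a trigonometric polynomial we mean a finite real linear combination of functions $\cos\omega x$ and $\sin\omega x$ with arbitrary real frequencies.

\begin{theorem}\label{main}
Let $X$ be a smooth inward family on a ball $B\subset\R^n$, and let $r\ge1$ and $\delta>0$. Then there are a trigonometric polynomial $K$ and $\beta\in(0,\delta)$ such that the semiflows of {\rm(\ref{eq})} with $\varepsilon=1+\beta\lambda$, on the whole of $(\mathcal P_1,\|\cdot\|)$, reduce to a family $\widetilde X$ with
$$
\|\widetilde X-X\|_{C^r(B\times[0,1])}<\delta .
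$$
The same is true for all Borel kernels sufficiently close to $K$ in the supremum norm. In addition, the even part of $K$ has $C^r$-norm less than $\delta$, and $\|\iota(\xi)-\gamma\|<\delta$ on $B$.
\end{theorem}

By (R2), the stationary measures in $\mathcal P_1$ are exactly the images of the zeros of $\widetilde X_\lambda$. If $X_\lambda$ is structurally stable, its phase portrait is reproduced exactly, up to topological equivalence.

\begin{corollary}\label{cor}
{\rm(i)} For a nonempty set of kernels, open in the supremum norm, equation {\rm(\ref{eq})} with $\varepsilon=1$ has exactly one stationary measure in $\mathcal P_1$, and this measure is locally exponentially stable. At the same time, a nonempty open subset of $\mathcal P_1$ is attracted by a compact invariant set which contains no stationary measure and has positive topological entropy.

{\rm(ii)} For every $m$ there are $K$ and $\varepsilon_0<\dots<\varepsilon_{2m}$ such that the stationary measure is unique for all $\varepsilon\in[\varepsilon_0,\varepsilon_{2m}]$. For $\varepsilon=\varepsilon_j$ it attracts all solutions exponentially if $j$ is even, while there is an attracting nonconstant periodic solution if $j$ is odd.

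{\rm(iii)} There are $K$ and an interval such that, for all $\varepsilon$ in a residual subset of this interval, {\rm(\ref{eq})} has infinitely many attracting periodic solutions.
\end{corollary}

\begin{proof}
For (ii) take $X_\lambda(\xi)=(i-\frac12\cos(2\pi m\lambda)-|\xi|^2)\xi$ on the unit disc in $\C$. All the stated properties persist under $C^1$-small perturbations.

For (i) and (iii) start from the field $((i-1)\xi_1,-\xi_2)$ on $\C\times\R$. Take a solid torus of revolution that does not meet the axis. By changing only the meridional components of the field near this torus, we can make its return map any given orientation preserving embedding of a disc into its interior, or any smooth family of such embeddings. The angular velocity remains $1$, so the origin is still the only zero, and it is a hyperbolic sink.

For (i) choose an embedding with a Plykin attractor, which is hyperbolic, persistent and of positive entropy (see \cite{KH}), and use (R3). For (iii) choose a family that generically unfolds a quadratic homoclinic tangency of an area contracting saddle. This property is open in $C^5$. By the Newhouse--Robinson theorem \cite{Rob}, it implies that there are infinitely many sinks for a residual set of parameters in some interval.
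\end{proof}

Infinite-dimensional limit regimes cannot occur. The proof of this is a standard argument, given at the end of the section.

\begin{proposition}\label{fin}
For every bounded $K$ and every $\varepsilon$ there is a compact invariant set $\mathfrak A\subset\mathcal P_1$ of finite box-counting dimension such that ${\rm dist}(\mu_t,\mathfrak A)\to0$ for all $\nu\in\mathcal P_1$.
\end{proposition}

In view of Proposition~\ref{cubic}, to prove Theorem~\ref{main} it is enough to realize a given family (\ref{Y}). So we fix $N$, $f$, $L$ and $k\ge1$. The proof has three parts: every solution visits a small neighbourhood of $\gamma$; in this neighbourhood there is an attracting invariant manifold; and the field on this manifold is close to (\ref{Y}) after rescaling.

We first describe the kernel. Let $J=J_0\cup J_1$ be a finite subset of $\R$ with $J_0=\{\kappa_1,\dots,\kappa_N\}$, and let $M$ be large. For $s\in J$ and $\theta\in\C^J$ put
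$$
\omega_s=M+s,\qquad a_s(\mu)=\int e^{-i\omega_sx}\,d\mu,\qquad\Phi_\theta(x)=2\Re\sum_{s\in J}\theta_se^{i\omega_sx}.
$$
We take $K=\Phi_w'$ with weights $w\in\C^J$. Then $\varepsilon K*\mu=\Phi_\theta'$, where $\theta_s=\varepsilon w_sa_s(\mu)$. The kernel is odd when $w$ is real.

Let $\gamma_\theta$ be the probability measure proportional to $e^{\Phi_\theta}\gamma$, and let $\G_s(\theta)=a_s(\gamma_\theta)$. The derivatives of $\G$ are joint cumulants of bounded functions. So, for the $\ell^1$-norm on $\theta$, they are bounded by constants depending only on their order; for the first derivative the constant is $2$. Write $\theta=(z,y)\in\C^{J_0}\times\C^{J_1}$, and use the subscripts $0$ and $1$ for the corresponding parts of $w$, $a$ and $\G$. If $|\varepsilon w_1|_{\ell^1}<1/2$, the equation $y=\varepsilon w_1\G_1(z,y)$ has a unique solution $y_*(z,\varepsilon)$. We set
\begin{equation}\label{h}
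h(z,\varepsilon)=\G_0(z,y_*(z,\varepsilon))-\frac z{\varepsilon w_0},
\end{equation}
with componentwise products and quotients. The zeros of $h$ correspond to the stationary measures.

There will be two parameters: first a small $\eta>0$ is fixed, and then $M\to\infty$. We define $\alpha$ and $\rho$ by
$$
\alpha^3=g(M-1/2),\qquad\rho=e^{-\sqrt M}.
$$
Constants $C$ may depend on $\eta$ but not on $M$. Constants in $O(\eta)$ depend on neither. We write $o(1)$ for a quantity whose upper limit as $M\to\infty$ tends to zero with $\eta$.

\begin{proposition}\label{kernel}
For every small $\eta$ there are a set $J$, real weights $w^\circ$ and, for all large $M$, complex weights $w$ with the following properties.

{\rm(a)} $|w_1^\circ|_{\ell^1}<\eta$, $|w^\circ_{\kappa_j}-1|\le2\eta$, $g(\kappa_i-\kappa_j)\le\eta$ for $i\ne j$, and $|w-w^\circ|\le Ce^{-M/2}$.

{\rm(b)} Let $\mathsf C=(g(s-t))_{s,t\in J}$. The matrix $\mathsf C^{1/2}{\rm diag}(w^\circ)\mathsf C^{1/2}$ has the eigenvalue $1$ with multiplicity $N$, and its other eigenvalues do not exceed $\eta$.

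{\rm(c)} For each $R$, in $C^k(B_R\times[0,1])$,
$$
\alpha^{-3}h(\alpha\zeta,1+\alpha^2\lambda)=Y_\lambda(\zeta)+o(1).
$$

{\rm(d)} There are $R_0,c_0>0$, depending only on $N,f,L$, such that for $\varepsilon\in[1,1+\alpha^2]$ and $R_0\alpha\le|z|\le2\sqrt N$,
$$
\Re\langle h,z\rangle\le-c_0|z|^4,\qquad|h|\le|z|^3/c_0 .
$$
\end{proposition}

This is proved in Section~4. In the lemmas below $M$ is large and the kernel in the drift is $\widetilde K=\varepsilon(K+K_1)$, where $\|K_1\|_\infty\le\alpha$.

\begin{lemma}\label{enter}
Let $\varepsilon\in[1,1+\alpha^2]$. For every $\nu\in\mathcal P_1$ there is $t$ with $\|\mu_t-\gamma\|\le\rho^2$.
\end{lemma}

\begin{proof}
Put $F_t=\widetilde K*\mu_t$. Approximate $\mu_1$ in the norm $\|\cdot\|$ by a probability measure with a density in $L^2(\gamma)$. Let $\widetilde\mu_t=u_t\gamma$, $t\ge1$, be its evolution under the linear equation with the drift $-x+F_t$. This evolution preserves positivity and mass, and it has the Lyapunov function $(1+x^2)^{1/2}$. So it is bounded in $\|\cdot\|$ uniformly in time, and we can make $\sup_{t\ge1}\|\mu_t-\widetilde\mu_t\|$ as small as we wish. By (a) we can thus assume that this supremum is at most $e^{-M}$ and that
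$$
\|F_t-\Phi_t'\|_\infty\le e^{-M/3},\qquad\text{where }\Phi_t=\Phi_{w^\circ a(\widetilde\mu_t)} .
$$

The function $u$ is the variational solution in $C([1,t];L^2(\gamma))\cap L^2(1,t;H^1(\gamma))$. Put
$$
\mathcal F(t)=\int u_t\log u_t\,d\gamma-\sum_sw_s^\circ|a_s(\widetilde\mu_t)|^2,\qquad
I(t)=\int|u_t'/u_t-\Phi_t'|^2\,d\widetilde\mu_t .
$$
Apply the chain rule to $(u+b)\log(u+b)$ and let $b\downarrow0$. Since $w^\circ$ is real, we obtain
$$
\dot{\mathcal F}=-I+\int(u_t'/u_t-\Phi_t')(F_t-\Phi_t')\,d\widetilde\mu_t\le-\tfrac12I+\tfrac12e^{-2M/3}.
$$
As $\mathcal F$ is bounded below, $I(t)\le2e^{-2M/3}$ for some $t$. We fix this $t$.

The number $I(t)$ is the Fisher information of $\widetilde\mu_t$ with respect to $\gamma_{w^\circ a}$, where $a=a(\widetilde\mu_t)$. We have $|\Phi_t|\le C$ uniformly in $M$. By the Holley--Stroock perturbation of the Gaussian logarithmic Sobolev inequality (see \cite{BGL}), the relative entropy is at most $CI(t)$. By the weighted Pinsker inequality \cite{BV}, the distance $\|\cdot\|$ between the two measures is at most $CI(t)^{1/2}$. Hence, for $\theta=(z,y)=\varepsilon wa$,
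$$
\|\widetilde\mu_t-\gamma_\theta\|+|a-\G(\theta)|\le Ce^{-M/3}.
$$
It follows that $|y-y_*(z,\varepsilon)|+|h(z,\varepsilon)|\le Ce^{-M/3}$. Since $|z|\le2\sqrt N$, assertion (d) gives $|z|\le Ce^{-M/9}$. Also $|y_*(z,\varepsilon)|\le C(|z|+|\G(0)|)$, and $\G_s(0)=g(\omega_s)$. Therefore $\|\mu_t-\gamma\|\le Ce^{-M/9}\le\rho^2$.
\end{proof}

We turn to the linearized equation. Let $H$ be the space of real functions in $L^2(\gamma)$ with zero mean, with norm $|\cdot|$. We identify $u\in H$ with $u\gamma\in\mathfrak X$. Put $A=-\partial_x^2+x\partial_x$ and $|u|_{-1}^2=\langle A^{-1}u,u\rangle\le|u|^2$.

Let $\mathcal T\subset H$ be spanned by the centred functions $\cos\omega_sx$ and $\sin\omega_sx$, $s\in J$. The Gram matrix of the centred functions $e^{\pm i\omega_sx}$ is ${\rm diag}(\mathsf C,\mathsf C)+O(e^{-M})$. So the norm of $H$ on $\mathcal T$ is equivalent to the norm of the coefficients, uniformly in $M$.

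For $\sigma\in\mathfrak X$ let $P\sigma\in\mathcal T$ be the centred function $\Phi_{w^\circ}*\sigma$. The operator $P$ is self-adjoint on $H$. By (b) it has $2N$ eigenvalues $1+O(e^{-M})$, and the others are at most $1/2$. Let $E\subset\mathcal T$ be the corresponding $2N$-dimensional subspace and $\Pi$ the orthogonal projection onto $E$. It extends to $\mathfrak X$, because it is given by integrals of bounded functions. Define
$$
P_0=P+(I-P)\Pi,\qquad\mathcal L\sigma=\sigma''+(x\sigma)'-\bigl((P_0\sigma)'\gamma\bigr)' .
$$
On $H$ we have $\mathcal L=-A(I-P_0)$. Define the projection $Q\colon\mathfrak X\to E$ by the condition $\int A^{-1}v\,d(\sigma-Q\sigma)=0$ for all $v\in E$. For $v\in E$ we have $\|(A^{-1}v)'\|_\infty\le\|v'\|_\infty\le CM|v|$ and $|v|\le CM|v|_{-1}$. Hence $Q$ and $Q\partial_x$ have norms at most $M^C$. Also $Q\mathcal L=0$ and $\mathcal LQ=0$.

\begin{lemma}\label{linear}
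For all $t>0$,
$$
\|e^{t\mathcal L}(I-Q)\sigma\|\le M^Ce^{-t/2}\|\sigma\|,\qquad\|e^{t\mathcal L}\partial_x\sigma\|\le M^C(1+t^{-1/2})\|\sigma\| .
$$
\end{lemma}

\begin{proof}
The operator $\mathcal L$ is a perturbation of the generator of $T_t^*$ by the operator $AP_0$, whose norm on $\mathfrak X$ is at most $M^C$. Let $Q\sigma=0$ and write $\sigma_t=e^{t\mathcal L}\sigma=T_t^*\sigma+v_t$. Then $v_t\in H$, $v_0=0$, and
$$
\dot v=-A(I-P_0)v+AP_0T_t^*\sigma,\qquad Qv_t=-QT_t^*\sigma .
$$
On $H$ the projection $Q$ is orthogonal for $|\cdot|_{-1}$. So $v^\perp=v-Qv$ satisfies
$$
|v^\perp|_{-1}^2\le|v-\Pi v|^2\le2\langle(I-P_0)v,v\rangle .
$$
Using (\ref{OU}), we obtain
$$
\frac d{dt}|v^\perp|_{-1}^2\le-|v^\perp|_{-1}^2+M^Ce^{-t}\|\sigma\|\,|v^\perp|_{-1}.
$$
Thus $|v_t|_{-1}\le M^Ce^{-t/2}\|\sigma\|$, and the same bound holds for the coefficients of $P_0\sigma_t$. The first estimate now follows from $\sigma_t=T_t^*\sigma+\int_0^tT_{t-s}^*AP_0\sigma_s\,ds$. In particular, $\|e^{t\mathcal L}\|\le M^C$. The second estimate follows from (\ref{OU}) and the identity $e^{t\mathcal L}=T_t^*+\int_0^te^{(t-s)\mathcal L}AP_0T_s^*\,ds$.
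\end{proof}

For $\sigma=\mu-\gamma$ our equation reads
\begin{equation}\label{sig}
\dot\sigma=\mathcal L\sigma-\partial_x\mathcal N(\sigma),\qquad
\mathcal N(\sigma)=\bigl(\widetilde K*(\gamma+\sigma)\bigr)(\gamma+\sigma)-(P_0\sigma)'\gamma .
\end{equation}

\begin{lemma}\label{manifold}
There is a map $\psi(v,\varepsilon)\in\ker Q$, defined for $v\in E$, $|v|\le\rho/2$ and $|\varepsilon-1|\le\rho$, with the following properties.

{\rm(i)} $\|\psi\|\le\rho^{4/3}$, $\|D\psi\|\le\rho^{1/5}$, and $\|D^l\psi\|\le C\rho^{1-l}$ for $l\le k+2$. For fixed $M$, the map $\psi$ depends continuously in $C^{k+1}$ on $K_1$.

{\rm(ii)} The measures $\gamma+v+\psi(v,\varepsilon)$ belong to $\mathcal P_1$. They solve the equation whenever
\begin{equation}\label{red}
\dot v=-Q\partial_x\mathcal N(v+\psi(v,\varepsilon)).
\end{equation}

{\rm(iii)} Let $\sigma=\nu-\gamma$, $|Q\sigma|\le\rho/3$ and $d:=\|\sigma-Q\sigma-\psi(Q\sigma,\varepsilon)\|\le\rho^{5/4}$. Then there is a solution $v_t$ of {\rm(\ref{red})} such that, for $t=0$ and as long as $|v_t|\le\rho/3$,
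$$
\|\mu_t-\gamma-v_t-\psi(v_t,\varepsilon)\|\le M^Ce^{-t/(3M)}d .
$$
\end{lemma}

\begin{proof}
For $|\varepsilon-1|\le2\rho$ we have
$$
\|\widetilde K\|_\infty\le CM,\qquad\|\widetilde K*\gamma\|_\infty\le e^{-M},\qquad\|\widetilde K*\sigma-(P_0\sigma)'\|_\infty\le CM\rho\|\sigma\| .
$$
So in the variables $\sigma/\rho$ and $(\varepsilon-1)/\rho$ the map $\mathcal N/\rho$ and its derivatives are at most $M^C\rho$ on any region where $\|\sigma\|/\rho$ is bounded by a power of $M$.

Take smooth functions with $\chi=1$ on $[0,1]$, $\chi=0$ on $[2,\infty)$, $\chi_1=0$ on $[0,1/2]$ and $\chi_1=1$ on $[1,\infty)$. In (\ref{sig}) replace $\mathcal N$ by
$$
\chi(|Q\sigma|/\rho)\Bigl[\mathcal N(\sigma)+\rho^{1/2}\chi_1(|Q\sigma|/\rho)\,(A^{-1}Q\sigma)'\,(\gamma+\sigma)\Bigr].
$$
The added term will ensure positivity. We also cut off $\varepsilon-1$ outside $[-\rho,\rho]$. Nothing has changed for $|Q\sigma|\le\rho/2$ and $|\varepsilon-1|\le\rho$.

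Use the coordinates $x=(Q\sigma,\varepsilon-1)/\rho$ and $y=(\sigma-Q\sigma)/\rho$, with $\|y\|\le1$. By Lemma~\ref{linear} and Duhamel's formula, for $0\le t\le M$ the time-$t$ map of the modified equation differs from $e^{t\mathcal L}$ by at most $M^C\rho^{1/2}$ in $C^{k+3}$. Also $\|e^{M\mathcal L}(I-Q)\|\le M^Ce^{-M/2}$. So Lemma~\ref{graph} applies to the time-$M$ map, with $C_0$ independent of $M$.

By (\ref{cont}), in the scaled coordinates the graph has size at most $M^C\rho^{1/2}$. By interpolation its slope is at most $M^C\rho^{1/4}$. It is invariant under the modified semiflow by the remark after Lemma~\ref{graph}. This proves (i), where continuity follows from (\ref{cont}) and interpolation, and the second claim of (ii). Assertion (iii) is the tracking estimate of Lemma~\ref{graph}: as long as $|v_t|\le\rho/3$, the cut-offs are inactive along both orbits.

It remains to prove positivity. We have $-\partial_x((A^{-1}v)'\gamma)=v\gamma$. So on the sphere $|v|=\rho$ the modified field on the graph equals $\rho^{1/2}v+O(M^C\rho^2)$ and points outward. Hence the backward orbit $\sigma_t$, $t\le0$, of a point of the graph with $|v|\le\rho$ stays in this region. There $\gamma+\sigma_t$ solves a linear Fokker--Planck--Kolmogorov equation with a drift $-x+F_t$, where $\|F_t\|_\infty\le M^C\rho$. By (\ref{OU}), for so small an $F$ this equation contracts $\mathfrak X$ exponentially. Thus $\gamma+\sigma_0$ is the limit, as $t_0\to\infty$, of the solutions started from $\gamma$ at time $-t_0$. These are probability measures.
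\end{proof}

The next lemma identifies the field on the manifold without any expansion of $\psi$.

\begin{lemma}\label{field}
Let $K_1=0$. Then $z=\varepsilon w_0a_0(\mu)$ is a coordinate on the manifold of Lemma~{\rm\ref{manifold}}. The region $|z|\le\rho/5$ contains $\{|v|\le\rho/4\}$ and is contained in $\{|v|<\rho/3\}$. In this region {\rm(\ref{red})} takes the form
$$
\dot z=M^2\,\Xi(z,\varepsilon)\,h(z,\varepsilon),
$$
where $\Xi=I+o(1)$ is a real linear operator and $\|D^l\Xi\|\le M^C\rho^{-l}$ for $l\le k$.
\end{lemma}

\begin{proof}
For $v\in E$ we have $v=Pv+O(e^{-M})|v|$. By (a), $v$ is the centred function $2\Re\sum_jz_je^{i\omega_{\kappa_j}x}$, where $z=w_0^\circ a_0(v)$, plus an element of $\mathcal T$ with coefficients $O(\eta)|v|$. In particular, $|v|=(\sqrt2+O(\eta))|z|$. Together with Lemma~\ref{manifold}(i) this proves the claims about the coordinate.

Denote the point of the manifold by $\mu(z,\varepsilon)$. Its derivatives of order $l\ge1$ are bounded by $M^C\rho^{1-l}$. Up to an error $M^C\rho^{1/5}|\zeta|$ in $\mathfrak X$, the measure $D_z\mu\,\zeta$ is the element of $E$ described above, with $\zeta$ in place of $z$.

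Let $\theta=(z,y)=\varepsilon wa(\mu)$, and let $p$ be the density of $\gamma_\theta$. Define $U_s$ by $U_s(0)=0$ and
$$
U_s'(x)=-\frac1{p(x)}\int_{-\infty}^x\bigl(e^{-i\omega_sx'}-\G_s(\theta)\bigr)p(x')\,dx' .
$$
Then $U_s''+(-x+\Phi_\theta')U_s'=\G_s(\theta)-e^{-i\omega_sx}$. The integral over the whole line vanishes and $\Phi_\theta$ is bounded. Hence $U_s'$ and its derivatives in $\theta$ are bounded uniformly in $x$ and $M$. Testing the equation with $U_s$ gives the exact identity
\begin{equation}\label{exact}
\G_s(\theta)-a_s(\mu)=\int U_s\,d(D_z\mu\,\dot z)=:\mathcal M_s\dot z .
\end{equation}

We compute $\mathcal M$. For $\theta=0$, up to a constant, $U_s$ is $A^{-1}$ applied to the centred function $e^{-i\omega_sx}$. By Mehler's formula, its covariance with $e^{i\omega x}$ under $\gamma$ is
$$
e^{-(\omega_s^2+\omega^2)/2}\int_0^1\frac{e^{\omega_s\omega u}-1}u\,du .
$$
Multiplied by $M^2$, this tends to $g(s-t)$ if $\omega=\omega_t$, and to $0$ if $\omega=-\omega_t$. On the manifold $|\theta|\le M^C\rho$. Therefore $M^2\mathcal M_0=I+o(1)$, and $M^2\mathcal M_s$, $s\in J_1$, is bounded independently of $\eta$ for large $M$.

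Put $\mathcal D=\int_0^1\partial_y\G(z,y+u(y_*-y))\,du$. By (\ref{exact}) and the definition of $y_*$,
$$
y_*-y=\varepsilon w_1\bigl(\mathcal D_1(y_*-y)+\mathcal M_1\dot z\bigr),\qquad h=\mathcal M_0\dot z+\mathcal D_0(y_*-y).
$$
Consequently,
$$
h=\bigl[\mathcal M_0+\mathcal D_0(I-\varepsilon w_1\mathcal D_1)^{-1}\varepsilon w_1\mathcal M_1\bigr]\dot z .
$$
Since $|w_1|_{\ell^1}<\eta$, the operator in brackets is $M^{-2}(I+o(1))$. Its derivatives of order $l$ are bounded by $M^C\rho^{-l}$. Inverting it completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{cubic} provides a family $Y$ of the form (\ref{Y}), a number $k\ge r$, a radius $R\ge R_0$ and $\delta'>0$ such that every family $\delta'$-close to $Y$ in $C^k(B_R\times[0,1])$ reduces to a family $\delta$-close to $X$. By transitivity it suffices to reduce (\ref{eq}) to a family $\delta'$-close to $Y$.

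First let $K_1=0$. Put
$$
\beta=\alpha^2,\qquad c=M^2\alpha^2,\qquad\iota(\zeta)=\mu(\alpha\zeta,1+\beta\lambda),\quad\zeta\in B_R .
$$
By Lemma~\ref{field}, in the time $ct$ the variable $\zeta=z/\alpha$ moves with the velocity
$$
\Xi(\alpha\zeta,1+\alpha^2\lambda)\,\alpha^{-3}h(\alpha\zeta,1+\alpha^2\lambda).
$$
Since $M^C\alpha/\rho\to0$, the first factor is $I+o(1)$ in $C^k$. By (c) the product is $Y+o(1)$ in $C^k$. We choose $\eta$, and then $M$, so that the error is less than $\delta'$. This gives (R1). By (d) we can also ensure that
\begin{equation}\label{in}
\Re\langle\dot z,z\rangle<0\qquad\text{for }R\alpha\le|z|\le\rho/5 .
\end{equation}

Let $\nu\in\mathcal P_1$. By Lemma~\ref{enter}, at some moment the solution satisfies the hypotheses of Lemma~\ref{manifold}(iii), and the orbit $v_t$ given there starts in $|z|<\rho/5$. By (\ref{in}) this orbit never leaves that region, and it enters the ball $|z|\le R\alpha$ in finite time. So the tracking estimate holds for all times, which proves (R2). Property (R3) follows in the same way from Lemma~\ref{manifold}(iii).

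For $K_1\ne0$ we keep the change of variables $v\mapsto z$ found for $K_1=0$. With $M$ now fixed, the field (\ref{red}) depends continuously in $C^k$ on $K_1$. So its closeness to $Y$ and inequality (\ref{in}) persist for small $\|K_1\|_\infty$. Lemmas \ref{enter} and \ref{manifold} were proved for such kernels.

Finally, $\Phi_{w^\circ}'$ is odd, $\|K-\Phi_{w^\circ}'\|_{C^r}\le CM^{r+1}e^{-M/2}$, and $\|\iota(\zeta)-\gamma\|\le C\rho$. This gives the last assertions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{fin}]
Let $u_t\gamma$ be a probability solution of the linear equation with a drift $-x+F_t$, where $|F_t|\le b:=\varepsilon\|K\|_\infty$ and $u_0\in L^2(\gamma)$. In the norm of $L^2(\gamma)$,
$$
\frac d{dt}|u|^2\le-|u'|^2+b^2|u|^2\le-|u|^2+C .
$$
The second inequality holds because $H^1(\gamma)$ is compactly embedded in $L^2(\gamma)$ and $\|u\|_{L^1(\gamma)}=1$. So the probability densities in some ball of $L^2(\gamma)$ form an absorbing, positively invariant set $\mathfrak B$.

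By Duhamel's formula, the time-one map $S_1$ of (\ref{eq}) is Lipschitz from $\mathfrak B\subset L^2(\gamma)$ to the domain of $A^{1/4}$, which is compactly embedded in $L^2(\gamma)$. For a map with this smoothing property the sets $S_l\mathfrak B$ converge to a compact invariant set $\mathfrak A$ of finite box-counting dimension (see \cite{EMZ}). The norm of $L^2(\gamma)$ dominates $\|\cdot\|$ up to a constant.

For arbitrary $\nu\in\mathcal P_1$, the approximation at the beginning of the proof of Lemma~\ref{enter} shows that ${\rm dist}(\mu_t,\mathfrak B)\to0$ in $\|\cdot\|$. Hence ${\rm dist}(\mu_t,S_l\mathfrak B)\to0$ for each $l$, and the assertion follows.
\end{proof}

\begin{remark}\rm
Theorem~\ref{main} realizes $X$ up to a small error; we do not claim exact realization of every field. The time factor $c$ and the width $\beta$ of the interval of coupling constants are very small. The kernel is large, of order $M$, in agreement with the convergence theorem of \cite{BRS}. The quadratic form of the confining potential is used in an essential way in the next section.
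\end{remark}

\section{Construction of the kernel}

It remains to prove Proposition~\ref{kernel}. Under $\gamma$, any two modes with frequencies $\omega_s$ and $\omega_t$ are coupled with strength $g(s-t)$. We need $N$ modes that are exactly uncoupled, so that all of them can be neutral at once. We cancel the couplings by auxiliary modes with small weights. This is possible because a detour through the midpoint is much stronger than the direct link: $g(\Delta/2)^2\gg g(\Delta)$ for large $\Delta$.

For a finite set $J_1$ and $w\in\C^{J_1}$ with $|w|_{\ell^1}<1$, define
$$
\RR_w(s,t)=g(s-t)+\sum_{l\ge1}\ \sum_{s_1,\dots,s_l\in J_1}g(s-s_1)w_{s_1}g(s_1-s_2)\cdots w_{s_l}g(s_l-t).
$$
This is a sum over paths from $s$ to $t$ with intermediate points in $J_1$. It is symmetric in $s,t\in\R$ and holomorphic in $w$. For $\kappa\notin J_1$ the function $\RR_w(\kappa,\cdot)$ equals $g(\cdot-\kappa)$ plus a linear combination of the functions $g(\cdot-s)$, $s\in J_1$. So these functions are linearly independent for distinct $\kappa\notin J_1$.

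\begin{lemma}\label{band}
For all $N\ge1$ and $\eta\in(0,1/4)$ there are disjoint finite sets $J_0=\{\kappa_1,\dots,\kappa_N\}$ and $J_1$ in $(0,\infty)$, and $w^\circ\in\R^{J_1}$, such that
$$
\kappa_1\ge1/\eta,\qquad\kappa_{j+1}\ge\kappa_j/\eta,\qquad|w^\circ|_{\ell^1}<\eta,
$$
and the map $w\mapsto(\RR_w(\kappa_i,\kappa_j))_{i<j}$ vanishes at $w^\circ$ and has a surjective differential there.
\end{lemma}

\begin{proof}
We use induction on $N$. For $N=1$ take $\kappa_1=1/\eta$ and $J_1=\emptyset$.

Suppose that the objects have been constructed for $N$; we call their points old. Write $\RR_{w^\circ}(\kappa_j,t)=g(t)p_j(t)$. The functions $p_j$ are linearly independent real combinations of real exponentials. Choose $t_1,\dots,t_N$ with $\det(p_j(t_l))\ne0$. For large $\Delta$ we add the point $\kappa_{N+1}=\Delta$ to $J_0$, and the points $m_l=\Delta/2+t_l$, with weights $v_l$, to $J_1$. We also replace the old weights by $w^\circ+u$. Here $u$ ranges over a coordinate subspace on which the differential $\mathcal J$ of the old map is bijective.

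Put $q=e^{-\Delta^2/8}$. In this proof $O(\cdot)$ may include factors $e^{C\Delta}$. A step between an old point and $m_l$, or between $m_l$ and $\Delta$, contributes a factor $O(q)$. A step between an old point and $\Delta$ contributes $O(q^4)$. Consider the matrix
$$
\mathcal B_{jl}=q^{-2}g(m_l)\,p_j(m_l)\,g(\Delta-m_l)=O(1).
$$
The determinant of $(p_j(m_l))$ is a nonzero combination of real exponentials in $\Delta$. So it is at least $e^{-C\Delta}$ in absolute value for large $\Delta$, and $\mathcal B^{-1}=O(1)$.

We sort the paths by their visits to the points $m_l$. For complex $u,v$ with $|u|,|v|\le q$, the new function $\RR$ satisfies
\begin{align*}
(\RR(\kappa_i,\kappa_j))_{i<j\le N}&=\mathcal Ju+O(|u|^2+q^2|v|),\\
(\RR(\kappa_j,\Delta))_{j\le N}&=q^2\mathcal Bv+O(q^4+q^2|v|^2+q^2|u||v|).
\end{align*}
The main term in the second line comes from the paths whose only visit to the points $m_l$ is their last intermediate point.

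Multiply the first line by $\mathcal J^{-1}$ and the second by $q^{-2}\mathcal B^{-1}$. We obtain a holomorphic map $(u,v)+O(q^2)$, which is real for real arguments. By Cauchy's estimate, its differential is $I+O(q)$ for $|u|,|v|\le q/2$. So for large $\Delta$ it has a real zero there, with an invertible differential. The bound on the $\ell^1$-norm is preserved, since $q\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{kernel}]
\emph{Choice of the weights.}
Take the objects of Lemma~\ref{band}. The functions $\RR_{w^\circ}(\kappa_j,\cdot)$ are real analytic and linearly independent. So there is a set $J_-\subset(-\infty,-1]$ of $N$ points for which the matrix $(\RR_{w^\circ}(\kappa_j,s))_{j\le N,\,s\in J_-}$ is invertible. Add $J_-$ to $J_1$, with $w^\circ_s=0$ on $J_-$. Put
$$
w^\circ_{\kappa_j}=1/\RR_{w^\circ}(\kappa_j,\kappa_j).
$$
Here and below $\RR_w$ is formed with the weights on $J_1$ only. Since $|\RR_{w^\circ}(\kappa_j,\kappa_j)-1|\le\eta/(1-\eta)$, we have $|w^\circ_{\kappa_j}-1|\le2\eta$.

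Let $b\in\C^{J_-}$ solve $\sum_{s\in J_-}\RR_{w^\circ}(\kappa_j,s)b_s=f_j$ for all $j$, and set
$$
w_s=\alpha^3b_s/g(\omega_s),\qquad s\in J_- .
$$
By the definition of $\alpha$, these weights are $O(e^{-M/2})$. The symmetric matrix
$$
\mathsf L(w)=\bigl(\RR_w(\kappa_i,\kappa_j)-\delta_{ij}/w_{\kappa_j}\bigr)_{i,j\le N}
$$
vanishes at $w^\circ$. By Lemma~\ref{band}, its differential with respect to the weights on $J\setminus J_-$ is onto the complex symmetric matrices. By the implicit function theorem we can choose these weights so that
$$
\mathsf L(w)=\alpha^2L,\qquad|w-w^\circ|\le Ce^{-M/2}.
$$
This proves (a).

\emph{Proof of} (b).
In the complex space $L^2(\gamma)$ the functions $e_s=e^{isx}$ have the Gram matrix $\mathsf C$. So the nonzero eigenvalues in question are those of $P^{(0)}+P^{(1)}$, where
$$
P^{(i)}=\sum_{s\in J_i}w_s^\circ\langle\cdot,e_s\rangle e_s .
$$
We have $\|P^{(1)}\|<\eta$ and $\RR_{w^\circ}(s,t)=\langle V^{-1}e_s,e_t\rangle$, where $V=I-P^{(1)}$. Thus the vectors $V^{-1/2}e_{\kappa_j}$ are orthogonal, with squared norms $1/w^\circ_{\kappa_j}$. Therefore
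$$
I-P^{(0)}-P^{(1)}=V^{1/2}(I-\Pi')V^{1/2},
$$
where $\Pi'$ is the orthogonal projection onto their span. This operator is nonnegative and has an $N$-dimensional kernel. Since $P^{(0)}$ has rank $N$, the min-max principle shows that the other eigenvalues of $P^{(0)}+P^{(1)}$ are at most $\eta$.

\emph{The terms of $h$ of degree at most two.}
We have $\G_s(0)=g(\omega_s)=O(\alpha^3e^{CM})$. The first and second derivatives of $\G$ at $0$ are second and third cumulants of the functions $e^{\pm i\omega_sx}$ under $\gamma$. Apart from the entries of $\mathsf C$, each term in them contains a factor $g(t)$ with $|t|\ge M-C$. Hence
$$
D\G(0)=\mathsf C+O(\alpha^3e^{CM}),\qquad D^2\G(0)=O(\alpha^3e^{CM}),\qquad y_*(0,\varepsilon)=O(\alpha^3e^{CM}).
$$
Solving the linearized equation for $y_*$ by the Neumann series, we find
\begin{align*}
h_j(0,\varepsilon)&=g(\omega_{\kappa_j})+\sum_{s\in J_1}\RR_{\varepsilon w}(\kappa_j,s)\,\varepsilon w_sg(\omega_s)+O(\alpha^6e^{CM}),\\
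D_zh(0,\varepsilon)&=\mathsf L(\varepsilon w)+O(\alpha^3e^{CM}),\qquad D_z^2h(0,\varepsilon)=O(\alpha^3e^{CM}).
\end{align*}
The error bounds also hold for derivatives in $\varepsilon$.

For $s>0$ we have $g(\omega_s)/\alpha^3\to0$, so only $J_-$ contributes to the first line at order $\alpha^3$. Moreover, $\partial_\varepsilon\mathsf L(\varepsilon w)=I+O(\eta)$. Since $\alpha e^{CM}\to0$, for $\varepsilon=1+\alpha^2\lambda$ we obtain, in $C^k$ with respect to $\lambda$,
\begin{equation}\label{jet}
\begin{gathered}
\alpha^{-3}h(0,\varepsilon)=f+o(1),\qquad\alpha^{-2}D_zh(0,\varepsilon)=L+\lambda I+o(1),\\
\alpha^{-1}D_z^2h(0,\varepsilon)=o(1).
\end{gathered}
\end{equation}

\emph{The remaining terms.}
The function $y_*$ and its derivatives are $O(\eta)$. So on bounded sets $h=\G_0(z,0)-z+O(\eta)$ in $C^{k+3}$, and the derivatives of $h$ in $\varepsilon$ are bounded.

Under $\gamma$, the joint law of the phases $\omega_{\kappa_j}x$ modulo $2\pi$ has the Fourier coefficients $g(\sum_jn_j\omega_{\kappa_j})$, $n\in\mathbb Z^N$. For $n\ne0$ these are $o(1)$. Indeed, if $\sum_jn_j\ne0$, the argument grows like $M$. Otherwise it equals $\sum_jn_j\kappa_j$, whose absolute value is at least $1/(2\eta)$ for small $\eta$. So this law converges to the Haar measure on the torus. Consequently $h=h^\infty+o(1)$ in $C^{k+3}(B_{2\sqrt N})$, where
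$$
h_j^\infty(z)=\Bigl(\frac{I_1(2|z_j|)}{|z_j|\,I_0(2|z_j|)}-1\Bigr)z_j=-\tfrac12|z_j|^2z_j+O(|z_j|^5),
$$
and $I_0$, $I_1$ are the modified Bessel functions. Comparing their power series gives $I_1(2t)<tI_0(2t)$ for $t>0$. Hence on $B_{2\sqrt N}$,
$$
\Re\langle h^\infty(z),z\rangle\le-2c_0|z|^4,\qquad|h^\infty(z)|\le|z|^3/(2c_0),
$$
with some $c_0=c_0(N)>0$.

Now $h$ is the sum of three parts: its Taylor polynomial of degree two, which is described by (\ref{jet}); the map $h^\infty$; and a remainder that has a zero of order three at $z=0$ and is $o(1)$ in $C^{k+3}$. Substituting $z=\alpha\zeta$, and noting that each derivative in $\lambda$ brings a factor $\alpha^2$, we obtain (c). For $|z|\ge R_0\alpha$, with $R_0$ large in terms of $N$, $f$ and $L$, the first and third parts together are at most $\min(c_0,1/(2c_0))|z|^3$. This proves (d).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGL} D. Bakry, I. Gentil, M. Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.

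\bibitem{BKRS} V.I. Bogachev, N.V. Krylov, M. R\"ockner, S.V. Shaposhnikov, \emph{Fokker--Planck--Kolmogorov equations}, Amer. Math. Soc., 2015.

\bibitem{BRS} V.I. Bogachev, M. R\"ockner, S.V. Shaposhnikov, Convergence in variation of solutions of nonlinear Fokker--Planck--Kolmogorov equations to stationary measures, J. Funct. Anal. 276 (2019); arXiv:1801.02446.

\bibitem{BV} F. Bolley, C. Villani, Weighted Csisz\'ar--Kullback--Pinsker inequalities and applications to transportation inequalities, Ann. Fac. Sci. Toulouse Math. 14 (2005), 331--352.

\bibitem{But} O.A. Butkovsky, On ergodic properties of nonlinear Markov chains and stochastic McKean--Vlasov equations, Theory Probab. Appl. 58 (2014), 661--674.

\bibitem{CJS} B. Choi, S. Jeong, G. Seo, Wasserstein--\L ojasiewicz inequalities and asymptotics of McKean--Vlasov equation, arXiv:2511.23361.

\bibitem{CP} P. Clusella, A. Politi, Irregular collective dynamics in a Kuramoto--Daido system, arXiv:2010.12801.

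\bibitem{Cor} Q. Cormier, On the stability of the invariant probability measures of McKean--Vlasov equations, Ann. Inst. H. Poincar\'e Probab. Statist. (2025).

\bibitem{DP} E.N. Dancer, P. Pol\'a\v cik, Realization of vector fields and dynamics of spatially homogeneous parabolic equations, Mem. Amer. Math. Soc. 140 (1999), no. 668.

\bibitem{EGZ} A. Eberle, A. Guillin, R. Zimmer, Quantitative Harris-type theorems for diffusions and McKean--Vlasov processes, Trans. Amer. Math. Soc. 371 (2019), 7135--7173.

\bibitem{EMZ} M. Efendiev, A. Miranville, S. Zelik, Exponential attractors for a nonlinear reaction-diffusion system in $\R^3$, C. R. Acad. Sci. Paris S\'er. I 330 (2000), 713--718.

\bibitem{Fen} N. Fenichel, Geometric singular perturbation theory for ordinary differential equations, J. Differential Equations 31 (1979), 53--98.

\bibitem{FN} K. Funahashi, Y. Nakamura, Approximation of dynamical systems by continuous time recurrent neural networks, Neural Networks 6 (1993), 801--806.

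\bibitem{HPS} M.W. Hirsch, C.C. Pugh, M. Shub, \emph{Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem{HI} F.C. Hoppensteadt, E.M. Izhikevich, \emph{Weakly connected neural networks}, Springer, 1997.

\bibitem{HWX} S. Hua, T. Wang, L. Xie, Long-time behavior of McKean--Vlasov stochastic systems with singular coefficients, arXiv:2609.27267.

\bibitem{KH} A. Katok, B. Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge Univ. Press, 1995.

\bibitem{LP} E. Lu\c con, C. Poquet, Existence, stability and regularity of periodic solutions for nonlinear Fokker--Planck equations, arXiv:2107.02468.

\bibitem{MR} P. Monmarch\'e, J. Reygner, Local convergence rates for Wasserstein gradient flows and McKean--Vlasov equations with multiple stationary solutions, arXiv:2404.15725.

\bibitem{MP} J.-C. Mourrat, L. Pillaud-Vivien, Oscillating solutions to the mean-field Langevin descent-ascent flow, arXiv:2604.11134.

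\bibitem{Pol} P. Pol\'a\v cik, High-dimensional $\omega$-limit sets and chaos in scalar parabolic equations, J. Differential Equations 119 (1995), 24--53.

\bibitem{Rob} C. Robinson, Bifurcation to infinitely many sinks, Comm. Math. Phys. 90 (1983), 433--459.

\bibitem{Sch} M. Scheutzow, Noise can create periodic behavior and stabilize nonlinear diffusions, Stochastic Process. Appl. 20 (1985), 323--331.

\bibitem{Vak} S.A. Vakulenko, Dissipative systems generating any structurally stable chaos, Adv. Differential Equations 5 (2000), 1139--1178.

\end{thebibliography}

\end{document}
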